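\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Splitting of foliations of arbitrary codimension]
{The singular scheme detects splitting for foliations of arbitrary codimension}
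\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giraldo and Pan-Collantes proved that the tangent sheaf of a codimension one foliation on $\PP^3$ splits if and only if its singular scheme is an arithmetically Cohen--Macaulay (ACM) curve. Corr\^ea, Jardim and Vidal Martins proved that splitting implies ACM in every codimension, when the singular scheme has the expected dimension, but obtained the converse only in codimension one. We prove the converse for foliations of every codimension on every $\PP^n$, under a local hypothesis weaker than theirs. Examples show that some local hypothesis is necessary. We also extend the local freeness criterion of Giraldo and Pan-Collantes to codimension two, and their saturation criterion to two-dimensional foliations on every $\PP^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a holomorphic foliation on $\PP^n$ of codimension $k\ge1$ and dimension $r=n-k\geq 1$. It is given by an exact sequence
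\[
0\to\T\to T\PP^n\to\N\to0
\]
in which $\N$ is torsion free of rank $k$ and $\T$ is closed under the Lie bracket. Without the bracket condition one speaks of a distribution. The foliation is defined by a homogeneous polynomial $k$-form $\omega$ on $\CC^{n+1}$ whose coefficients have no common factor. These coefficients generate an ideal $J\subset S=\CC[x_0,\dots,x_n]$, and the \emph{singular scheme} is $Z=\operatorname{Proj}S/J$. It is \emph{ACM} if $S/J^{\rm sat}$ is Cohen--Macaulay. We say that $\T$ \emph{splits} if it is a direct sum of line bundles.

\subsection*{Known results}
For $n=3$ and $k=1$, Giraldo and Pan-Collantes \cite[Theorems 3.2, 3.3, 3.5]{GP} proved the following.
\begin{enumerate}
\item[(I)] $\T$ is locally free if and only if $Z$ is a Cohen--Macaulay curve.
\item[(II)] $\T$ splits if and only if $Z$ is an ACM curve (for $\deg\F>1$).
\item[(III)] $\T$ splits if and only if it is locally free and $J$ is saturated.
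\end{enumerate}
Local freeness alone does not imply splitting, by examples of Faenzi, Jardim and Vall\`es \cite{FJV}.

The strongest extension of (II) to $\PP^n$ that I know is due to Corr\^ea, Jardim and Vidal Martins \cite[Theorem 1]{CJV}:
\begin{quote}
\emph{Consider a codimension $k$ distribution on $\PP^n$ with $\T$ locally free and $\codim Z=k+1$. If $\T$ splits, then $Z$ is ACM. Conversely, if $k=1$ and $Z$ is ACM, then $\T$ splits.}
\end{quote}
For $k=1$, local freeness is redundant in the converse \cite[\S2.1]{CCJ}. There are versions on Fano threefolds \cite{CCM} and on quadrics and Grassmannians \cite{CL}; their converse statements for the tangent sheaf are again in codimension one.

When $k=1$, the sheaf $\N$ is a twist of $\mathcal I_Z$, so the cohomology of $\T$ can be read from $Z$. When $k\ge2$, the ideal sheaf is only a twist of $\Lambda^k\N$ modulo torsion, and this argument is not available.

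\subsection*{New results}
Consider the following condition, in which $x$ runs over all scheme-theoretic points of $Z$ and $\mu$ is the minimal number of generators:
\begin{equation}\tag{$*$}
\text{for every }x\in Z,\qquad \depth\N_x\ge k\quad\text{or}\quad\mu(\N_x)\le\dim\Oc_{\PP^n,x}.
\end{equation}
The second alternative always holds at closed points. Condition $(*)$ is satisfied in each of the following cases.
\begin{enumerate}
\item[(i)] $k=1$, since $\N$ is torsion free.
\item[(ii)] $\codim Z\ge k+1$ and $\T$ is locally free outside a finite set. Indeed, at non-closed points of $Z$ we then have $\depth\N_x\ge\dim\Oc_{\PP^n,x}-1\ge k$. This includes the hypotheses of \cite{CJV}.
\item[(iii)] For each $j<r$, the locus where $\T\to T\PP^n$ has rank at most $j$ has dimension at most $j$. Indeed, this is the locus where $\mu(\N_x)\ge n-j$.
\end{enumerate}

\begin{mthm}\label{A}
Let $\F$ be a foliation of any codimension $k$ on $\PP^n$ satisfying $(*)$. Then $\codim Z=k+1$, and the following are equivalent:
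\begin{enumerate}
\item[(a)] $\T$ splits;
\item[(b)] $S/J$ is Cohen--Macaulay;
\item[(c)] $Z$ is ACM.
\end{enumerate}
\end{mthm}

The new implication is (c)$\Rightarrow$(a) for $k\ge2$. It removes the restriction $k=1$ from the theorem of \cite{CJV} for foliations. The next two theorems extend (I) and (III).

\begin{mthm}\label{B}
Consider a codimension two distribution on a smooth complex variety, with $\codim Z\ge3$. Then $\T$ is locally free if and only if $Z$ is Cohen--Macaulay and $\T$ is free at the generic points of $Z$.
\end{mthm}

\begin{mthm}\label{C}
Let $\F$ be a two-dimensional foliation on $\PP^n$, $n\ge3$, with $\dim Z\le1$. Then $\T$ splits if and only if it is locally free and $J$ is saturated.
\end{mthm}

\begin{mcor}\label{D}
Let $\F$ be a foliation on $\PP^n$ with $\codim Z\ge k+1$. Suppose that $k\le2$ or $r\le2$, as is always the case for $n\le5$. Then $\T$ splits if and only if $Z$ is ACM and $\T$ is free at the generic points of $Z$.
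\end{mcor}

Freeness at the generic points holds, for instance, if every component of $Z$ contains a Kupka point, that is, a point where $d\omega\ne0$ (Remark \ref{rem}). The local hypotheses in Theorems \ref{A} and \ref{B} and Corollary \ref{D} cannot be omitted:

\begin{mthm}\label{E}
For every $k\ge2$ and $n\ge2k$ there is a codimension $k$ foliation on $\PP^n$ such that $S/J$ is Cohen--Macaulay of codimension $k+1$, but $\T$ is not locally free.
\end{mthm}

I do not know whether Corollary \ref{D} holds when $k,r\ge3$, or whether Theorem \ref{A} holds for all non-integrable distributions with $Z\neq\emptyset$.

\subsection*{Method}
The ideal $J$ is approximated by an Eagon--Northcott complex that involves the first $k$ symmetric powers of $\T$. The difficulty is that their cohomology groups might cancel each other. Integrability makes the Euler field $\sum x_t\partial/\partial x_t$ a free summand of the module of tangent fields, so in the complex we may replace it by $\sum y_t\partial/\partial x_t$ with new variables $y_t$. Vanishing of cohomology passes to the deformed complex by Nakayama's lemma. The deformed complex has an extra grading, which separates the symmetric powers and rules out cancellation. The Evans--Griffith syzygy theorem, also used in \cite{CJV}, finishes the proof.

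\section{Preliminaries}

Modules are finitely generated, except for injective resolutions and local cohomology. The unit ideal has infinite height. For a bounded homological complex $G$ over a ring $A$, we write $\Ext^p_A(G,A)=H^p\mathbf R\!\Hom_A(G,A)$.

\subsection{Determinant ideals}
Let $A$ be $S$ or a regular local ring containing $\CC$, and let $N$ be a torsion-free $A$-module of rank $k$. The module $\Hom(\Lambda^kN,A)$ is reflexive of rank one, hence free. Let $J(N)\subset A$ be the image of a generator $\alpha$. This ideal commutes with localization. It has height at least two, because $N$ is free in codimension one. We use three standard facts.

\smallskip
(D1) \emph{If a map $\Lambda^kN\to A$ has image of height at least two, then its image is $J(N)$.} Indeed, the map is a multiple of $\alpha$, and the multiplier must be a unit.

\smallskip
(D2) \emph{If $A$ is local, then $J(N)=A$ if and only if $N$ is free.} Indeed, suppose $\alpha(n_1\wedge\dots\wedge n_k)=1$. Replacing each $n_i$ in turn by a variable element gives a surjection $N\to A^k$, whose kernel is torsion and hence zero. The converse is clear.

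\smallskip
(D3) \emph{Let $A$ be local and let $0\to A^a\xrightarrow{\varphi}A^{a+k}\to N\to0$ be exact. Then $J(N)$ is the ideal of maximal minors of $\varphi$, so it is the unit ideal or has height at most $k+1$. If $\hgt J(N)\ge k+1$, then the complex
\[
0\to\Sym^kA^a\to\dots\to\Lambda^{k-1}A^{a+k}\otimes A^a\to\Lambda^kA^{a+k}\to J(N)\to0
\]
is exact. In that case $\Lambda^kN\cong J(N)$, and $A/J(N)$ is Cohen--Macaulay or zero.} The first assertion follows from (D1). The complex is the Eagon--Northcott complex of $\varphi^*$ \cite[\S A2.6]{Ei}, with divided powers identified with symmetric powers in characteristic zero.

\subsection{Three homological lemmas}
The syzygy theorem of Evans and Griffith \cite{EG} says that, over a regular local ring containing a field, a $t$-th syzygy module of rank less than $t$ is free. We use it in the following form.

\begin{lemma}\label{syz}
Let $A$ be a regular local ring containing a field, and let $q\ge1$. If $X$ is reflexive of rank at most $q$ and $\Ext^i_A(X,A)=0$ for $1\le i\le q-1$, then $X$ is free.
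\end{lemma}

\begin{proof}
Dualizing a free resolution of $X$ gives an exact sequence $0\to X^*\to P_0^*\to\dots\to P_q^*$. So $X^*$ is a $(q+1)$-th syzygy of rank at most $q$. Hence $X^*$ and $X=X^{**}$ are free.
\end{proof}

\begin{lemma}\label{supp}
Let $G$ be a bounded complex of $S$-modules in homological degrees $\ge0$, and let $G\to X$ be a surjection onto a module placed in degree $0$. Suppose that it is a quasi-isomorphism at every prime of height at most $p$. If $\Ext_S^p(X,S)=0$, then $\Ext_S^p(G,S)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the kernel complex. Its homology is supported in codimension greater than $p$, so $\Ext^a_S(H_b(Y),S)=0$ for $a\le p$. Only $b\ge0$ occurs, so the spectral sequence $\Ext^a_S(H_b(Y),S)\Rightarrow\Ext^{a+b}_S(Y,S)$ gives $\Ext_S^p(Y,S)=0$. The long exact sequence of $\Ext$ gives the result.
\end{proof}

Put $B=S[y_0,\dots,y_n]$, with all variables of degree one. Let $f=(f_0,\dots,f_n)$ with $f_t=y_t-x_t$, so that $B/(f)=S$. The next lemma is the usual argument for rigidity of Koszul homology; compare \cite{Au}.

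\begin{lemma}\label{nak}
Let $G$ be a bounded complex of graded $B$-modules such that $f$ is a regular sequence on each nonzero term. If $\Ext^p_S(G/fG,S)=0$, then $\Ext^p_B(G,B)=0$.
\end{lemma}

\begin{proof}
Let $P\to G$ be a finite graded free resolution. The terms of $G$ have no higher Tor with $B/(f)$, so $P/fP\to G/fG$ is a quasi-isomorphism. Put $K=\Hom_B(P,B)$ and $K_t=K/(f_0,\dots,f_{t-1})K$. The hypothesis says that $H^p(K_{n+1})=0$. There are exact sequences of finitely generated graded modules
\[
H^p(K_t)(-1)\xrightarrow{f_t}H^p(K_t)\to H^p(K_{t+1}).
\]
The graded Nakayama lemma and descending induction on $t$ give $H^p(K_0)=0$.
\end{proof}

\subsection{The cone over a foliation}
Let $V$ be the vector space with basis $b_t=\partial/\partial x_t$, $0\le t\le n$, and let $R=\sum x_tb_t$ be the Euler field. Put
\[
E=\{v\in S\otimes V: i_v\omega=0\},\qquad N=(S\otimes V)/E .
\]
Then $R\in E$, the module $N$ is torsion free of rank $k$, and $E$ is reflexive of rank $r+1$. The sheaves associated with $N$ and $E/SR$ are $\N(-1)$ and $\T(-1)$.

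The form $\omega$ induces a map $\Lambda^kN\to S$ with image $J$, so $J=J(N)$ by (D1). By (D2), the support of $Z$ is the locus where $\N$ is not free.

The following observation is well known; compare \cite{CP}. It is our only use of integrability.

\begin{lemma}\label{euler}
Let $M=\{v\in S\otimes V:i_vd\omega=0\}$. Then $E=M\oplus SR$.
\end{lemma}

\begin{proof}
By Euler's formula, $i_Rd\omega=e\,\omega$, where $e>0$ is $k$ plus the degree of the coefficients of $\omega$. In particular $M\subset E$.

Near a point where $\omega\ne0$, Frobenius' theorem gives $\omega=u\,dz_1\wedge\dots\wedge dz_k$ with $u$ a unit. There $i_vd\omega=(v(u)/u)\,\omega$ for every $v\in E$. So $i_vd\omega=\lambda(v)\,\omega$ for a rational function $\lambda(v)$. This function is a polynomial, because the coefficients of $\omega$ have no common factor. The map $\lambda:E\to S$ is $S$-linear, has kernel $M$, and sends $R$ to the unit $e$.
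\end{proof}

Thus $M$ is a graded reflexive module of rank $r$ with $\widetilde M\cong\T(-1)$. The sheaf $\T$ splits if and only if $M$ is free.

\begin{remark}\label{rem}
(1) The local expression above shows that $d\omega$ is decomposable at general points, hence at all points. Where $d\omega\neq0$, the map $v\mapsto i_vd\omega$ therefore has constant rank. So $\T$ is free at Kupka points.

(2) For a distribution, a graded decomposition $E=M\oplus SR$ exists exactly when $\T\to T\PP^n$ lifts to $\Oc(1)^{n+1}$. Such a lift exists whenever $\T$ splits. Theorems \ref{A} and \ref{C} and Corollary \ref{D} hold, with the same proofs, for all distributions that admit such a lift.
\end{remark}

\section{Deforming the Euler field}

Define a complex $C$ of graded $S$-modules by
\[
C_j=\Lambda^{k-j}V\otimes_\CC\Sym^j_SE\qquad(0\le j\le k),
\]
\[
\delta(w\otimes e_1\cdots e_j)=\sum_{l=1}^j(e_l\wedge w)\otimes e_1\cdots\widehat{e_l}\cdots e_j .
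\]
We have $H_0(C)=\Lambda^kN$, so $\omega$ gives a surjection $C\to J$. The terms of $C$ need not be free. At a prime where $M$ is free, $C\to J$ is the complex in (D3).

\begin{prop}\label{key}
Let $q\ge0$. If $\Ext^{k+q}_S(C,S)=0$, then $\Ext^q_S(\Sym^jM,S)=0$ for all $0\le j\le k$.
\end{prop}

\begin{proof}
\emph{Step 1: the deformation.} By Lemma \ref{euler}, $\Sym E=(\Sym M)[R]$ is a polynomial ring in $R$. Let $\partial_R$ be the derivative with respect to $R$. Let $D_t$ be the $S$-derivation of $\Sym E$ that kills $R$ and sends $v\in M$ to its $t$-th coordinate. Let $\epsilon_t$ be left multiplication by $b_t$ on $\Lambda V$. Then
\[
\delta=\sum_t\epsilon_t\otimes(D_t+x_t\partial_R).
\]
On $\mathcal C=B\otimes_SC$ define
\[
\delta_y=\sum_t\epsilon_t\otimes(D_t+y_t\partial_R).
\]
The $\epsilon_t$ anticommute and the operators $D_t+y_t\partial_R$ commute, so $\delta_y^2=0$. Since $\deg y_t=\deg x_t$, the pair $(\mathcal C,\delta_y)$ is a complex of graded $B$-modules.

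Its terms are the polynomial modules $C_j[y]=C_j[f]$, so $f$ is a regular sequence on them. Also $\mathcal C/f\mathcal C=C$ as complexes. Lemma \ref{nak} gives
\begin{equation}\label{van}
\Ext^{k+q}_B(\mathcal C,B)=0 .
\end{equation}

\emph{Step 2: a complex computing \eqref{van}.} We have
\[
\mathcal C=\bigoplus_{a+i+m=k}\CC[y]\otimes\Lambda^aV\otimes\Sym^iM\cdot\frac{R^m}{m!},
\]
where $a,i,m\ge0$ and the displayed summand has homological degree $k-a$.

Let $S\to I^\bullet$ be a finite injective resolution. Then $I^\bullet[y]$ is a resolution of $B$ by $B$-modules. Each $I^c[y]$ is injective over $S$, being a direct sum of injectives. So for every $S$-module $X$,
\[
\Ext_B^{>0}(B\otimes_SX,I^c[y])=\Ext_S^{>0}(X,I^c[y])=0 .
\]
Therefore $\Ext_B^\bullet(\mathcal C,B)$ is the cohomology of the total complex
\[
K=\Hom_B(\mathcal C,I^\bullet[y])=\bigoplus_{\substack{a,b,i,c\ge0\\ a+i\le k}}\Lambda^aV^*\otimes\CC[y]_b\otimes\Hom_S(\Sym^iM,I^c).
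\]
The displayed summand has cohomological degree $k-a+c$. Up to signs, the differential of $K$ is the sum of three maps:
\begin{itemize}
\item the differential of $I^\bullet$, which preserves $(a,b,i)$;
\item the transpose of $\sum\epsilon_t\otimes D_t$, which sends $(a,b,i)$ to $(a-1,b,i+1)$;
\item the transpose of $\sum y_t\epsilon_t\otimes\partial_R$, which sends $(a,b,i)$ to $(a-1,b+1,i)$.
\end{itemize}
Since $\partial_R(R^m/m!)=R^{m-1}/(m-1)!$, the third map is the Koszul differential
\[
\Lambda^aV^*\otimes\CC[y]_b\to\Lambda^{a-1}V^*\otimes\CC[y]_{b+1}
\]
of $y_0,\dots,y_n$, tensored with the identity.

\emph{Step 3: the extra grading.} All three maps preserve $a+b+i$. So $K$ is the direct sum of the subcomplexes $K^{(j)}$ defined by $a+b+i=j$.

Fix $j$ with $0\le j\le k$. In $K^{(j)}$ the restriction $a+i\le k$ is automatic. Filter $K^{(j)}$ by the subcomplexes $\{i\ge i_0\}$. Up to a shift, the $i$-th graded piece is the tensor product over $\CC$ of $\Hom_S(\Sym^iM,I^\bullet)$ with the entire strand $a+b=j-i$ of the Koszul complex.

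This strand is exact for $i<j$. For $i=j$ it is $\CC$, with $a=b=0$. So $K^{(j)}$ is quasi-isomorphic to $\Hom_S(\Sym^jM,I^\bullet)[-k]$, and
\[
H^{k+q}(K^{(j)})\cong\Ext^q_S(\Sym^jM,S).
\]
This is a direct summand of the group in \eqref{van}, so it vanishes.
\end{proof}

\begin{cor}\label{keycor}
Let $q\ge0$. Suppose that $\hgt J\ge k+1$, that $M_\p$ is free for every prime $\p$ of height at most $k+q$, and that $\Ext_S^{k+q+1}(S/J,S)=0$. Then $\Ext^q_S(\Sym^jM,S)=0$ for $0\le j\le k$.
\end{cor}

\begin{proof}
By (D3), $C\to J$ is a quasi-isomorphism at all primes of height at most $k+q$. Since $k+q\geq1$, we have $\Ext_S^{k+q}(J,S)\cong\Ext_S^{k+q+1}(S/J,S)=0$. Apply Lemma \ref{supp} and then Proposition \ref{key}.
\end{proof}

\section{Proof of Theorem \ref{A}}

\emph{The codimension of $Z$.} For $x\in Z$ the module $\N_x$ is not free. So $\depth\N_x<\dim\Oc_{\PP^n,x}$ and $\mu(\N_x)\ge k+1$. Either alternative in $(*)$ now gives $\dim\Oc_{\PP^n,x}\ge k+1$. Hence $\hgt J\ge k+1$, and $N$ and $M$ are free at all primes of height at most $k$.

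If $\hgt J>k+1$, then $\Ext_S^{k+1}(S/J,S)=0$. Corollary \ref{keycor} with $q=j=0$ would give $\Hom_S(S,S)=0$, which is absurd. So $\hgt J=k+1$. (This recovers a classical consequence of Bott's vanishing theorem.)

\smallskip
(a)$\Rightarrow$(b). If $\T$ splits, then $E=M\oplus SR$ is free, and (D3) applies.

\smallskip
(b)$\Rightarrow$(c). The ring $S/J$ is Cohen--Macaulay of dimension $r\ge1$. So $J$ is saturated and $Z$ is ACM.

\smallskip
(c)$\Rightarrow$(a). The ring $S/J^{\rm sat}$ has projective dimension $k+1$ over $S$. The module $J^{\rm sat}/J$ has finite length, so its $\Ext^p_S(-,S)$ vanishes for $p\le n$. Therefore
\begin{equation}\label{acm}
\Ext^{k+q+1}_S(S/J,S)=0\qquad\text{for }1\le q\le r-1 .
\end{equation}
We prove by induction on $q$ that $\Ext^q_S(M,S)=0$ for $1\le q\le r-1$. Fix such a $q$ and assume that $\Ext^i_S(M,S)=0$ for $1\le i<q$.

Let $x\in\PP^n$ be a point whose local ring $A$ has dimension at most $k+q$. By the inductive hypothesis,
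\begin{equation}\label{loc}
\Ext^i_A(\T_x,A)=0\qquad\text{for }1\le i\le q-1.
\end{equation}
We claim that $\T_x$ is free. This is clear if $x\notin Z$. If $x\in Z$, condition $(*)$ leaves two cases.
\begin{itemize}
\item Suppose $\depth\N_x\ge k$. By the Auslander--Buchsbaum formula $\pd\N_x\le q$, so $\pd\T_x\le q-1$. A module of projective dimension $p>0$ has $\Ext^p_A(-,A)\ne0$. So \eqref{loc} forces $\T_x$ to be free.
\item Suppose $\mu(\N_x)\le\dim A$. The module $\T_x$ is the direct sum of a free module and the minimal first syzygy $X$ of $\N_x$. The module $X$ is reflexive of rank $\mu(\N_x)-k\le q$. It is free by \eqref{loc} and Lemma \ref{syz}.
\end{itemize}
This proves the claim.

The non-free locus of $M$ in $\operatorname{Spec}S$ is a cone. By the claim and the inequality $k+q<n+1$, it has codimension greater than $k+q$. Now \eqref{acm} and Corollary \ref{keycor} with $j=1$ give $\Ext^q_S(M,S)=0$. This completes the induction.

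Finally, $M$ is reflexive of rank $r$, so Lemma \ref{syz} shows that it is free at the irrelevant ideal. Being graded, $M$ is free. Hence $\T$ splits. \qed

\medskip
When $\T$ is locally free, the method also works for one cohomology module at a time.

\begin{cor}
Suppose that $\T$ is locally free and $\codim Z\ge k+1$. Let $1\le i\le r-1$. If $H^i_*(\mathcal I_Z)=0$, then $H^{i+k}_*(\Sym^j\T)=0$ for all $1\le j\le k$.
\end{cor}

\begin{proof}
For a graded module $X$ and $p\ge1$, local duality shows that $H^p_*(\widetilde X)=0$ if and only if $\Ext_S^{n-p}(X,S)=0$. Apply this to $J$ and to $\Sym^jM$, and use Corollary \ref{keycor} with $q=r-i$.
\end{proof}

\section{Proof of Theorem \ref{C}}

The case $n=3$ is \cite[Theorem 3.5]{GP}. So let $n\ge4$, that is, $k=n-2\ge2$. If $\T$ splits, then $J$ is saturated by Theorem \ref{A}.

Conversely, suppose that $\T$ is locally free and $J$ is saturated. Then $\Ext_S^{n+1}(S/J,S)=0$, and $M$ is free at every prime other than the irrelevant ideal. Corollary \ref{keycor} with $q=j=2$ gives $\Ext^2_S(\Sym^2M,S)=0$.

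Since $M$ has rank two, there is a map $\Lambda^2M\to S$ whose kernel and cokernel have finite length. As $n+1>3$, this gives $\Ext^2_S(\Lambda^2M,S)=0$. From $M\otimes_SM=\Sym^2M\oplus\Lambda^2M$ we get $\Ext^2_S(M\otimes_SM,S)=0$.

We finish by reduction to the diagonal, in the spirit of the rigidity results of Auslander \cite{Au} and Huneke--Wiegand \cite{HW}. Let $P$ be a finite graded free resolution of $M$. The surjection $P\otimes_SP\to M\otimes_SM$ is a quasi-isomorphism away from the irrelevant ideal. So $\Ext^2_S(P\otimes_SP,S)=0$ by Lemma \ref{supp}.

The complex $P\otimes_\CC P$ is free over $B=S\otimes_\CC S$, and modulo $f$ it becomes $P\otimes_SP$. Lemma \ref{nak} gives $H^2(P^*\otimes_\CC P^*)=0$. By the K\"unneth formula, this group contains $\Ext^1_S(M,S)\otimes_\CC\Ext^1_S(M,S)$. Hence $\Ext^1_S(M,S)=0$, and $M$ is free by Lemma \ref{syz}. \qed

\section{Local freeness in codimension two}

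Write $\ell$ for length. We need a length formula that goes back to Buchsbaum and Rim \cite{BR}; see also \cite{HH}. Let $A$ be a Cohen--Macaulay local ring of dimension $d>0$, and suppose that $\psi:A^{a+d-1}\to A^a$ has cokernel of finite length. Then
\[
\ell(\operatorname{coker}\psi)=\ell(A/I_a(\psi)),
\]
where $I_a(\psi)$ is the ideal of maximal minors. Both sides equal the Buchsbaum--Rim multiplicity.

Now let $A$ be regular of dimension three. Let $G$ be torsion free of rank two and free on the punctured spectrum, with $\pd G\le1$. Applying the formula to the transpose of a presentation of $G$, and using (D3), we get
\begin{equation}\label{len}
\ell(\Ext^1_A(G,A))=\ell(A/J(G)),\qquad\Lambda^2G\cong J(G).
\end{equation}

\begin{prop}\label{local}
Let $(A,\m)$ be a regular local ring containing $\CC$, let $N$ be a torsion-free $A$-module of rank two, and put $J=J(N)$. Suppose that $\hgt J=3$, that $A/J$ is Cohen--Macaulay, and that $\pd N_\p\le1$ for every minimal prime $\p$ of $J$. Then $\pd N\le1$.
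\end{prop}

\begin{proof}
We use induction on $h=\dim A$. The case $h=3$ is part of the hypothesis. Let $h\ge4$. By induction and (D2), $\pd N_\p\le1$ for every prime $\p\ne\m$.

Choose $x\in\m\setminus\m^2$ that is a nonzerodivisor on $A/J$. Put
\[
\bar A=A/xA,\qquad\bar N=(N/xN)/H^0_\m(N/xN).
\]
The ring $\bar A$ is regular, $J\bar A$ has height three, and $\bar A/J\bar A$ is Cohen--Macaulay.

At a nonmaximal prime of $\bar A$, the module $N/xN$ has projective dimension at most one. It is free there unless the prime contains $J\bar A$, in which case it has depth at least two. So $\bar N$ is torsion free of rank two over $\bar A$. The map $\Lambda^2N\to A$ induces a map $\Lambda^2\bar N\to\bar A$ with image $J\bar A$. Hence $J(\bar N)=J\bar A$ by (D1).

\smallskip
\emph{Claim: $\pd_{\bar A}\bar N\le1$.} For $h\ge5$, the minimal primes of $J\bar A$ are nonmaximal, so the inductive hypothesis applies to $\bar N$.

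Let $h=4$, and let $G$ be the double dual of $\bar N$ over $\bar A$. Since $\dim\bar A=3$ and $G$ is reflexive, $\pd_{\bar A}G\le1$. The module $N/xN$ is free on the punctured spectrum of $\bar A$. So the map $N/xN\to G$ has kernel and cokernel of finite length, and $J(\bar N)\subset J(G)$. Modules of finite length have $\Ext^i_{\bar A}(-,\bar A)=0$ for $i\le2$. Therefore
\[
\Ext^1_{\bar A}(G,\bar A)\cong\Ext^1_{\bar A}(N/xN,\bar A)\cong\Ext^1_A(N,\bar A).
\]
Put $L=\Ext^1_A(N,A)$. The sequence $0\to A\xrightarrow{x}A\to\bar A\to0$ shows that $L/xL$ embeds in $\Ext^1_A(N,\bar A)$.

The modules $L$ and $A/J$ are supported on the one-dimensional set $V(J)$. By \eqref{len}, they have the same length at each minimal prime $\p$ of $J$. For a module $X$ supported on $V(J)$, the multiplicity of $x$ satisfies
\[
e(x;X)=\ell(X/xX)-\ell(0:_Xx)=\sum_\p\ell(X_\p)\,\ell(A/(\p,x)).
\]
So $e(x;L)=e(x;A/J)$. Applying \eqref{len} to $G$ as well, we obtain
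\begin{align*}
\ell(\bar A/J(\bar N))=e(x;A/J)=e(x;L)&\le\ell(L/xL)\le\ell(\Ext^1_{\bar A}(G,\bar A))\\
&=\ell(\bar A/J(G))\le\ell(\bar A/J(\bar N)).
\end{align*}
Hence $J(\bar N)=J(G)$. Since $\Lambda^2G\cong J(G)$, the map $\Lambda^2\bar N\to\Lambda^2G$ is surjective.

Let $U$ be the image of $\bar N$ in the vector space $W=G/\m G$. Then $\Lambda^2U=\Lambda^2W$ and $\dim W\ge2$, so $U=W$. By Nakayama's lemma $\bar N=G$. This proves the claim.

\smallskip
By the claim, $\depth\bar N\ge h-2\ge2$. So $H^1_\m(N/xN)=H^1_\m(\bar N)=0$, and multiplication by $x$ is surjective on $H^1_\m(N)$. The latter module has finite length: it is the Matlis dual of $\Ext_A^{h-1}(N,A)$, which vanishes at all nonmaximal primes. Hence $H^1_\m(N)=0$.

It follows that $H^0_\m(N/xN)=0$. So $N/xN=\bar N$, and $\pd_AN=\pd_{\bar A}\bar N\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
At a point $x$, the ideal of $Z$ is $J(\N_x)$, and $\T_x$ is free if and only if $\pd\N_x\le1$. If $\T$ is locally free, then $Z$ is Cohen--Macaulay by (D3).

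Conversely, freeness of $\T$ at the generic points of $Z$ and (D3) show that every component of $Z$ has codimension exactly three. Apply Proposition \ref{local} at each point of $Z$, and (D2) outside $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
If $\T$ splits, then $(*)$ holds and Theorem \ref{A} shows that $Z$ is ACM. For the converse, it suffices by Theorem \ref{A} to verify $(*)$. For $k=1$ it is automatic. For $k=2$, the sheaf $\T$ is locally free by Theorem \ref{B}. For $r\le2$ we have $\dim Z\le1$, so $\T$ is locally free outside a finite set.
\end{proof}

\section{Proof of Theorem \ref{E}}

Name $2k+1$ of the homogeneous coordinates $u_1,\dots,u_k,v_1,\dots,v_k,w$. Put
\[
Q=\sum_iu_iv_i+\tfrac12w^2,\qquad du=du_1\wedge\dots\wedge du_k,\qquad\beta=\sum_iu_i\,dv_i+w\,dw .
\]
Let $\theta=du\wedge dQ=du\wedge\beta$ and $\omega=i_R\theta$. The form $\omega$ defines the codimension $k$ foliation by the fibres of the rational map
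\[
(u_1:\dots:u_k:Q):\PP^n\dashrightarrow\PP(1,\dots,1,2).
\]
We have $\omega=(i_Rdu)\wedge\beta+(-1)^k\big(\sum_iu_iv_i+w^2\big)du$. Hence
\[
J=\Big(u_iu_j,\ \ u_iw,\ \ w^2+\sum_lu_lv_l\ :\ 1\le i,j\le k\Big).
\]
Its radical is $\p=(u_1,\dots,u_k,w)$, of height $k+1$. In particular the coefficients of $\omega$ have no common factor.

Let $S_0$ be the polynomial ring in the coordinates other than the $u_i$ and $w$. Take the free $S_0$-module with basis $1,u_1,\dots,u_k,w$, and define a commutative product with identity $1$ by
\[
u_iu_j=0,\qquad u_iw=0,\qquad w^2=-\sum_lv_lu_l .
\]
This product is associative, since every product of three of the elements $u_i,w$ is zero, however it is bracketed. The resulting algebra is a quotient of $S/J$, and the same $k+2$ elements generate $S/J$ over $S_0$. So $S/J$ is free of finite rank over $S_0$, hence Cohen--Macaulay.

On the other hand, $d\omega=(k+2)\theta$. A vector field therefore lies in $M$ exactly when it is annihilated by $du_1,\dots,du_k$ and $\beta$. So $M$ is the direct sum of $S^{n-2k}$ and the module of syzygies of the regular sequence $u_1,\dots,u_k,w$. The Koszul complex gives $\pd M_\p=k-1\ge1$. Thus $\T$ is not free at the generic point of $Z$. \qed

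\end{document}
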